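\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{On the convex hull of a general curve in $n$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the algebraic boundary of the convex hull of a generic compact
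curve of degree $d$ and genus $g$ in $\R^n$, for all $n\geq 3$ and throughout
the Brill--Noether range. It consists of one hypersurface for each integer $k$
between $n/2$ and the largest number of vertices of a proper face. We compute
the degrees and the irreducible components of these hypersurfaces, and we
construct real curves for which all of them appear.
\end{abstract}

\maketitle

\section{Introduction}

The boundary of the convex hull of a curve is assembled from families of
segments, triangles and higher simplices. We ask which algebraic hypersurfaces
these families sweep out. For a first example, let $C\subset\R^4$ be a compact
curve cut out by three generic quadrics. It has degree $8$ and genus $5$. The
edges of its convex hull fill part of the secant threefold, which has degree
$16$. There may also be triangles, and we shall see that they all lie on one
irreducible threefold of degree $464$. Finally there may be tetrahedra. These
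lie in some of the $496$ hyperplanes that touch the curve four times, and those
hyperplanes are conjugate over the field of definition of $C$. The polynomial
over that field which defines the boundary thus has degree $16$, $480$ or $976$.
The value $976$ does occur.

For curves in $\R^3$ the problem was treated by Ranestad and Sturmfels
\cite[Theorem 2.1]{RS1}. They describe the boundary by the tritangent planes,
which they count, and the edge surface, which has degree $2(d-3)(d+g-1)$. Their
theorem also asserts that the edge surface of a general curve is irreducible.
Their proof does not address this point, and the elliptic quartic in
\cite[Example 2.3]{RS1} is an exception. In the sequel \cite{RS2} they show that,
in any dimension, the boundary is contained in a union of duals of multitangent
loci; see also Sinn \cite{Si}. That result does not say which components appear
or what their degrees are. Meroni, Ranestad and Sinn \cite{MRS} answered these
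questions for certain surfaces in $\R^4$. We answer them for generic curves in
every dimension.

The multitangent loci of a curve are de Jonqui\`eres loci. Their classes are
classical \cite[Chapter VIII]{ACGH}, and our degree computation uses the same
methods. On a general curve they have the expected dimension, by Ungureanu
\cite{Un} and Farkas \cite{Fa}, and \cite{Un} also has smoothness and reducedness
results for complete series. We need transversality on nodal curves as well, so
we prove it independently. The main new point is irreducibility, above all for
special curves, where Bertini's theorem is not available. We degenerate by
attaching a rational normal curve, as in Sernesi \cite{Ser} and Larson \cite{La},
and we sort the limiting hyperplanes by the nodes they contain, as Caporaso and
Sernesi \cite{CS} did for canonical curves. This leads to differentials on
$\PP^1$ with prescribed residues, which were studied by Chen, Gendron, Prado and
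Tahar \cite{CGPT}.

Section 2 states the main theorem. Section 3 derives the degrees and the facial
structure from a transversality condition, and Section 4 verifies that condition
for general curves. Irreducibility is proved in Section 5. Section 6 constructs
the extremal real curves and then turns to curves that are not general. There we
also disprove a conjecture from \cite{RS1} on the components of the edge surface.

\section{Degree Formula in Any Dimension}

Let $n\geq3$, and let $X\subset\PP^n$ be a smooth irreducible nondegenerate
complex curve of degree $d$ and genus $g$. Put
$$ h=g-d+n,\qquad \rho=g-(n+1)h,\qquad \mu=\min(n,\lfloor d/2\rfloor). $$
By Brill--Noether theory \cite{EH1,EH2,FL,Gi}, such curves with general moduli
exist if and only if $\rho\geq0$, and then exactly one component $\cH$ of their
Hilbert scheme dominates the moduli space. A \emph{general} curve is one in a
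suitable dense Zariski open subset of $\cH$. A curve is \emph{generic} if it lies
on no proper subvariety of $\cH$ defined over $\Q$. The general curve is
nonspecial when $h\leq0$. When $h\geq1$ we have $d=\rho+(h+1)n\geq 2n$.

Following \cite{RS2}, let $X^{[k]}$ be the closure of the set of hyperplanes
tangent to $X$ at $k$ linearly independent points, and let $Y_k\subset\PP^n$ be
its dual variety. We define $N_k=N_k(d,g,n)$ by extracting a coefficient from a
power series:
\begin{equation}\label{eq:N}
N_k\;=\;2^{2k-n}\cdot[t^{2k-n}u^{n-k}]\;
\frac{(1+u)^{d-2g-k+1}\,(1+t+2u)^g}{(1-t)^{d-2k+1}} .
\end{equation}

By a \emph{compact curve} we mean a nonempty set $C=X(\R)$ contained in $\R^n$,
where $X$ is as above and real. Its degree $d$ is even. Let $K$ be the field of
definition of $X$. As in \cite{RS1}, the \emph{algebraic boundary}
$\partial_a\conv(C)$ is the $K$-Zariski closure of $\partial\conv(C)$. We write
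$\kappa-1$ for the largest dimension of a proper face of $\conv(C)$.

\begin{theorem}\label{thm:main}
Suppose $n\geq3$ and $\rho\geq0$.
\begin{enumerate}
\item[(a)] For a general curve and $n/2\leq k\leq\mu$, the variety $Y_k$ is a
hypersurface of degree $N_k$.
\item[(b)] This hypersurface is irreducible if $k<n$ and $2k<d$. It has $4^g$
components if $k<n$ and $2k=d$. It consists of $N_n$ distinct hyperplanes if
$k=n$. In every case the monodromy over $\cH$ is transitive on its components.
\item[(c)] For a generic compact curve $C$, all proper faces of $\conv(C)$ are
simplices, $\kappa\leq\mu$, and the decomposition of the algebraic boundary into
$K$-irreducible components is
$$ \partial_a\conv(C)\;=\bigcup_{n/2\,\leq\,k\,\leq\,\kappa} Y_k . $$
\item[(d)] If $d$ is even, then $\kappa=\mu$ for a nonempty Euclidean open set of
compact curves in $\cH$. The maximum of $\deg\partial_a\conv(C)$ over all compact
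curves in $\cH$ equals $\sum_{n/2\leq k\leq\mu}N_k$.
\end{enumerate}
\end{theorem}

For $n=3$ the surface $Y_2$ is the edge surface, and \eqref{eq:N} gives
$N_2=2(d-3)(d+g-1)$. Part (b) says that the elliptic quartic is the only general
space curve whose edge surface is reducible. For $k=n$ we get de Jonqui\`eres'
number
\begin{equation}\label{eq:dJ}
N_n\;=\;2^n\sum_{i=0}^n\binom{g}{i}\binom{d-n-i}{n-i},
\end{equation}
which for $n=3$ is the count of tritangent planes in \cite{RS1}.

\begin{example}
Rational curves have $N_k=2^{2k-n}\binom{d-n}{2k-n}\binom{d-k+1}{n-k}$. For $n=4$
and any genus, $N_2=\binom{d-1}{2}-g$ and
$$ N_3=2(d-2)(d+g-4)(d+g-5)-4g(3d+2g-14). $$
The case $(d,g)=(8,5)$ appeared in the Introduction. For $(d,g)=(6,2)$ we find
$N_3=32$, and $Y_3$ splits into sixteen quadric cones. \qed
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A general curve is transversal by Theorem \ref{thm:trans}. So
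Proposition \ref{prop:degree} gives (a), and it identifies the components of
$Y_k$ with those of a smooth variety $Z_k$. Part (b) then follows from
Propositions \ref{prop:nonspecial} and \ref{prop:special}. For a generic curve,
$K$ is isomorphic to $\Q(\cH)$, so $Y_k$ is irreducible over $K$ by (b). Now
Proposition \ref{prop:faces} gives (c). Every nonempty open set of real curves in
the smooth locus of $\cH$ contains generic ones, so (d) follows from (c) and
Propositions \ref{prop:real} and \ref{prop:bound}.
\end{proof}

\section{Transversal Curves and their Faces}

Let $(L,V)$ be a linear series of degree $d$ and dimension $n$ on a smooth curve
$X$ of genus $g$. Until Proposition \ref{prop:degree}, we allow base points and
any $n\geq0$. We write $X^{(k)}$ for the symmetric power and $V(-D)$ for the
sections that vanish on $D$. The divisor $D$ is \emph{independent} if $V(-D)$ has
codimension $\deg D$ in $V$. If $s\in V\setminus0$ has divisor $\sum a_p\,p$ with
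all $a_p\geq1$, we put $W(s)=\sum(a_p-1)\,p$.

\begin{defn}
The series is \emph{transversal} if $W(s)$ is independent for all $s\neq0$.
\end{defn}

Stratify $X^{(d)}$ by multiplicities. At the divisor of $s$, the normal space to
the stratum is $H^0(L|_{W(s)})$. So the definition says that $|V|$ meets all
strata transversally. The induced stratum of $|V|$ then has tangent space
$V(-W(s))/s$, and therefore
\begin{equation}\label{eq:dim}
\dim\,\{[s]\in|V| \,:\, s \text{ has at most } d-e \text{ distinct zeros}\}\;\leq\;n-e .
\end{equation}

For $0\leq k\leq\min(n,d/2)$ we consider
$$ Z_k=Z_k(V)=\{(D,E)\in X^{(k)}\times X^{(d-2k)} \,:\, 2D+E\in|V|\}, $$
and we write $s$ for a section with divisor $2D+E$. Let $\cE$ and $\cF$ be the
bundles on $X^{(k)}$ with fibres $H^0(L|_D)$ and $H^0(L|_{2D})$. The pairs
$(D,[s])$ form the zero locus in $X^{(k)}\times|V|$ of a section of
$\cF\otimes\cO(1)$. Let $x$ and $\theta$ be the usual divisor classes, so that
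$x^{k-i}\theta^i=i!\binom{g}{i}$. Then
\begin{equation}\label{eq:chern}
c(\cE)=(1-x)^{k-d+g-1}e^{\theta/(1-x)},\qquad
c(\cF)=(1-2x)^{2k-d+g-1}e^{4\theta/(1-2x)} .
\end{equation}
The first formula is \cite[Lemma VIII.2.5]{ACGH}. The second is its pullback
under $D\mapsto2D$, which multiplies $x$ by $2$ and $\theta$ by $4$. For
$2k\geq n$, the number $c_{2k-n}(\cF)\cdot[c(\cE^\vee)^{-1}]_{n-k}$ is therefore
the coefficient of $t^{2k-n}u^{n-k}$ in
$$ (1-2t)^{2k-d+g-1}(1+u)^{d-k-g+1}\Bigl(1+\frac{4t}{1-2t}+\frac{u}{1+u}\Bigr)^g. $$
After rescaling $t$, this reads
\begin{equation}\label{eq:int}
c_{2k-n}(\cF)\cdot[c(\cE^\vee)^{-1}]_{n-k}\;=\;N_k .
\end{equation}

\begin{lemma}\label{lem:Z}
Let $V$ be transversal.
\begin{enumerate}
\item[(i)] $Z_k$ is nonempty and smooth of pure dimension $n-k$, and $D$ is
independent at each of its points. At a general point of each component, $D+E$ is
reduced and the tangent space is $V(-D)/s$.
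\item[(ii)] Let $k<n$. On each component of $Z_k$, the divisor $D$ is nonconstant
if $k>0$, and $E$ is nonconstant if $d>2k$.
\item[(iii)] If $2k\geq n$, then $V(-2D)=\C s$ at a general point of each component.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a subseries of dimension $k$, the Chern number \eqref{eq:int} is positive
by \eqref{eq:dJ}. Hence $Z_k\neq\emptyset$. The image of the differential of
$(D,E)\mapsto2D+E$ contains the tangent space of the stratum. So this map is
transversal to $|V|$, and $Z_k$ is smooth of dimension $n-k$. We have
$D\leq W(s)$, and by \eqref{eq:dim} equality holds at general points.

(ii) Suppose $D$ and $E$ share a point $p$, with local coordinate $z$. Move one
copy of $p$ in $D$ to $z=\epsilon$, and one copy in $E$ to $z=-2\epsilon$. Since
$(z-\epsilon)^2(z+2\epsilon)=z^3+O(\epsilon^2)$, this is a tangent vector $v_p$
to $Z_k$, and both of its components are nonzero. Now on any component, at least
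one of $D,E$ is nonconstant, and it then passes through every point of $X$. If
the other had positive degree and were constant, we would obtain a common point
$p$. This contradicts the existence of $v_p$.

(iii) Let $Z$ be a component and $Z'$ its image in $X^{(k)}$. Take $D\in Z'$
general, so that $D$ is reduced and $Z'$ is smooth there. Suppose
$\dim V(-2D)\geq2$. For each $p\in D$, the fibre $|V(-2D)|\subset Z$ contains a
point with $p\in E$. The vectors $v_p$ at these points project to a basis of
$T_DX^{(k)}$. Hence $Z'=X^{(k)}$ and $\dim Z\geq k+1>n-k$, a contradiction.
\end{proof}

An embedded curve is \emph{transversal} if its series of hyperplane sections is.
The next two results do not assume $\rho\geq0$.

\begin{proposition}\label{prop:degree}
Let $X\subset\PP^n$ be transversal and $k\leq\mu$. Then $Y_k$ is the union of the
$(k-1)$-planes $\langle D\rangle$ for $(D,E)\in Z_k$, and its components
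correspond bijectively to those of $Z_k$. If $2k\geq n$, it is a hypersurface of
degree $N_k$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:Z}(i), the map $Z_k\to X^{[k]}$ is birational, and the bundle
of planes $\langle D\rangle$ over $Z_k$ is birational to the conormal variety of
$X^{[k]}$. The first sentence follows by biduality.

Let $2k\geq n$. Parametrize $X$ near the points $p_i$ of a general $D$ by vector
valued functions $f$. Differentiating $s'(p_i)=0$ along $\dot s\in V(-D)/s$ gives
$\dot p_i=-\dot s'(p_i)/s''(p_i)$. Modulo $\langle D\rangle$, the point
$\sum\lambda_if(p_i)$ moves by $\sum\lambda_i\dot p_if'(p_i)$. Pairing this with
$V(-D)/s$ yields the quadratic form $-\sum\lambda_i\dot s'(p_i)^2/s''(p_i)$. By
Lemma \ref{lem:Z}(iii), the linear forms $\dot s'(p_i)$ have no common zero on
$V(-D)/s$. So the quadratic form is nondegenerate for general $\lambda$, and every
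component of $Y_k$ is a hypersurface. By biduality the bundle of planes maps
birationally onto $Y_k$, whence $\deg Y_k=[Z_k]\cdot[c(\cE^\vee)^{-1}]_{n-k}$. The
zero scheme of our section of $\cF\otimes\cO(1)$ has the expected dimension, and
it is smooth where $W(s)=D$. Thus $[Z_k]$ pushes forward to $c_{2k-n}(\cF)$, and
\eqref{eq:int} applies.
\end{proof}

\begin{proposition}\label{prop:faces}
Let $C$ be a transversal compact curve. All proper faces of $\conv(C)$ are
simplices, and $\kappa\leq\mu$. The boundary $\partial\conv(C)$ lies in the union
of the $Y_k$ with $n/2\leq k\leq\kappa$. For each such $k$, it contains a Zariski
dense subset of a component of $Y_k$.
\end{proposition}

\begin{proof}
Let $s$ be a nonzero affine function with $s\geq0$ on $C$. Its real zeros $p$ have
even multiplicities $2m_p$, so they lie in $W(s)$ and are independent. If there
are $k$ of them, then $k\leq\mu$, and $s$ exposes a simplex contained in $Y_k$.
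Every proper face lies in such a simplex. The boundary has pure dimension $n-1$,
while $\dim Y_k\leq2k-1$ because $Y_k$ is swept out by $k$-secant $(k-1)$-planes.
So the $Y_k$ with $2k<n$ can be omitted.

Now choose $s$ with $\kappa$ real zeros, and let $k\leq\kappa$. Near each real
zero, a small perturbation of $s$ is a positive unit times a monic polynomial of
degree $2m_p$, which we translate so that its roots sum to zero. By
transversality, the map to the remaining coefficients of these polynomials is a
submersion. We may therefore arrange that they equal $z^2(z^2+\epsilon)^{m_p-1}$
at $k$ of the points and $(z^2+\epsilon)^{m_p}$ at the others, with $\epsilon>0$.
This gives a real point of $Z_k$ where $D$ consists of $k$ distinct real points
and $E$ has no real point. All nearby real points of $Z_k$ have this property, so
they expose the simplices $\conv(D)$. Since $Z_k$ is smooth, these real points are
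Zariski dense in one of its components.
\end{proof}

\section{Attaching a Rational Normal Curve}

Let $\rho\geq0$. We write $\cM$ for the stack of stable maps $f:X\to\PP^n$ of
degree $d$ and genus $g$ with nondegenerate image and $H^1(f^*T_{\PP^n})=0$. We
work in local charts of $\cM$. It is smooth over the stack of nodal curves. So it
is smooth, the nodes can be smoothed independently, and each component dominates
the moduli space. By the Brill--Noether theory quoted in Section 2, it is
irreducible and birational to $\cH$.

The vanishing of $H^1$ is preserved when we attach a smooth rational curve $R$ at
$m$ points, provided that $H^1(f^*T_{\PP^n}|_R(-m))=0$. By the Euler sequence,
this holds for
\begin{equation}\label{eq:attach}
\text{lines with } m=2, \quad\text{and nondegenerate curves of degree $e$ with } m=e+2 .
\end{equation}

Suppose no component of the nodal curve $X$ maps into a hyperplane, and let $V$ be
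the space of linear forms. For $s\in V\setminus0$ we define $W(s)\subset X$ by
$s=\delta s=0$, where the derivation $\delta$ generates $\omega_X^{-1}$ locally. At
smooth points this is the earlier definition. At a node $xy=0$ we have
$\delta=x\partial_x-y\partial_y$. If $s$ has orders $a_1,a_2\geq1$ on the two
branches, the ideal is $(x^{a_1},y^{a_2})$, of colength $a_1+a_2-1$. The length of
$W(s)$ is thus $d$ minus the number of distinct zeros. We call $f$
\emph{transversal} if each $W(s)$ imposes independent conditions on $V$. This
again implies \eqref{eq:dim}. It is an open condition, since in a family the
schemes $W(s)$ form a finite scheme over the product of the base with $|V|$.

Now let $h\geq1$. Fix a general curve $X'\subset\PP^n$ of degree $d-n$ and genus
$g-n-1$. Its invariants are $h-1$ and $\rho$. Let $\cB$ be the irreducible variety
of pairs $b=(q,r)$, where $q_1,\ldots,q_{n+2}\in X'$ are in linearly general
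position and $r_1,\ldots,r_{n+2}\in\C$ are distinct. Lift the $q_i$ to vectors
with $\sum\hat q_i=0$, and map $R=\PP^1$ to $\PP^n$ by
\begin{equation}\label{eq:rnc}
z\;\mapsto\;\sum_i\hat q_i\,\frac{dz}{z-r_i}.
\end{equation}
This is a rational normal curve through the $q_i$. Gluing $r_i$ to $q_i$ gives a
nodal curve $X_b=X'\cup R$, which lies in $\cM$ by \eqref{eq:attach}.

A linear form $s$ is determined by the numbers $c_i=s(\hat q_i)$, which sum to
zero. Its restriction to $R$ is the differential $\sum c_i\,dz/(z-r_i)$. For a set
$S$ of at most $n$ indices, put $q_S=\sum_{i\in S}q_i$ and
$r_S=\sum_{i\in S}r_i$. We identify $|V(-q_S)|$ with the projective space
$$ \Lambda_S=\{[c] \,:\, \textstyle\sum c_i=0,\ c_i=0 \text{ for } i\in S\}. $$
On $R$, the space $V(-q_S)$ is the complete series of degree $n-|S|$.

\begin{lemma}\label{lem:res}
Let $\omega=\sum_{i=1}^mc_i\,dz/(z-r_i)$, with $c_i\neq0$ and $\sum c_i=0$, have
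zero divisor $\sum a_p\,p$. If the $r_i$ vary and the $c_i$ stay fixed, then the
restriction of $\dot\omega$ to $\sum(a_p-1)\,p$ is arbitrary. Consequently, on the
variety of differentials with given multiplicities of zeros, the map to the
residues is a submersion.
\end{lemma}

\begin{proof}
We have $\dot\omega=-d\phi$ with $\phi=\sum c_i\dot r_i/(z-r_i)$. Up to a
constant, $\phi$ is an arbitrary section of $\cO(\sum r_i)$. This bundle has degree
$m$, so $\phi$ is arbitrary on the divisor $\sum a_p\,p$ of degree $m-2$. Hence any
first order change of the residues can be compensated by moving the poles so as to
keep the multiplicities.
\end{proof}

\begin{lemma}\label{lem:pointed}
Let $V$ be a transversal series on a smooth curve, and let $Q$ be a sum of $j$
general points. Then $W(s)+Q$ is independent for every nonzero $s\in V(-Q)$. In
particular, $V(-Q)$ is a transversal series, and the $[s]\in|V(-Q)|$ with
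$\deg W(s)\geq e$ form a set of dimension at most $n-j-e$.
\end{lemma}

\begin{proof}
The points $[s]$ of a stratum of $|V|$, with $j$ distinct zeros marked, form a
smooth variety with tangent space $V(-W(s))/s$. The differential of the map to the
marked zeros is the restriction $V(-W(s))\to H^0(L(-W(s))|_Q)$, up to nonzero
scalars. By generic smoothness it is onto for general $Q$.
\end{proof}

\begin{theorem}\label{thm:trans}
A general curve in $\cH$ is transversal. If $h\geq1$, then so is $X_b$ for general
$b\in\cB$.
\end{theorem}

\begin{proof}
Let $h\leq0$. Generic smoothness, applied to the maps from the strata of $X^{(d)}$
to $\Pic^d(X)$, shows that $|L|$ is transversal for general $L$. By Bertini's
theorem so is a general subseries.

Let $h\geq1$. By induction $X'$ is transversal, and by openness it suffices to
treat $X_b$. Fix a general $q$, and consider the forms $s$ that vanish at exactly
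the nodes in a set $S$. They form an open subset $\Lambda_S^\circ$ of $\Lambda_S$.
Stratify it by the multiplicities of the zeros of $s|_{X'}$, recording separately
those at $q_S$. By Lemma \ref{lem:pointed}, the strata are smooth of codimension
$\deg W(s|_{X'})$, with tangent spaces $V(-W(s|_{X'})-q_S)/s$. The same holds for
the analogous stratification by $s|_R$, for every $r$, because that series is
complete. By Lemma \ref{lem:res}, the total space of each stratum of the second
kind, as $r$ varies, is submersive over $\Lambda_S^\circ$. So for general $r$ the
two stratifications are transversal. The forms that vanish on $W(s)$ then have
codimension $|S|+\deg W(s|_{X'})+\deg W(s|_R)$ in $V$. This is the length of
$W(s)$.
\end{proof}

\section{Irreducibility}

Throughout this section $\rho\geq0$ and $1\leq k\leq\mu$. Over the transversal
curves in $\cH$, the varieties $Z_k$ form a smooth proper family. Transitivity of
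the monodromy means that its total space is irreducible.

\begin{proposition}\label{prop:nonspecial}
Let $h\leq0$. The total space is irreducible. If $k<n$, then the general $Z_k$ is
irreducible for $2k<d$, and it has $4^g$ components for $2k=d$.
\end{proposition}

\begin{proof}
The data $(X,D,E)$ with $L=\cO(2D+E)$ nonspecial form an irreducible family, and
the choices of $V\ni s$ form a Grassmann bundle over it. This proves the first
claim.

Let $k<n$. By Bertini's irreducibility theorem, $Z_k(V)$ has as many components as
$Z_k(H^0(L))$. The latter is a general fibre of
$$ \varphi:X^{(k)}\times X^{(d-2k)}\to\Pic^d(X),\qquad(D,E)\mapsto\cO(2D+E). $$
We may assume $g\geq1$. The source has dimension $d-k\geq g+1$. If $2k=d$, the
fibre is the disjoint union of the nonempty projective spaces $|M|$ for the $4^g$
square roots $M$ of $L$. Let $2k<d$. The map $\varphi$ is critical at $(D,E)$
exactly when some canonical divisor contains both $D$ and $E$. The critical locus
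thus has dimension at most $g-1$, and so codimension at least two. Hence $\varphi$
is onto, and the finite part of its Stein factorization is unramified in
codimension one. By purity it is \'etale. Moving one point of $E$ shows that
$\varphi$ is onto on fundamental groups. So the fibres are connected, and the
general fibre is smooth.
\end{proof}

For special curves we need a fact about residues. Its second assertion follows
essentially from the classification of components of generic isoresidual fibres in
\cite{CGPT}. We give a short algebraic proof of what we use.

\begin{lemma}\label{lem:iso}
Let $m=2e+\ell+2$. Let $B$ be the variety of triples $(r,D,E)$, where
$r_1,\ldots,r_m\in\C$ are distinct, $D\in R^{(e)}$ and $E\in R^{(\ell)}$. Map $B$
to $\Lambda=\{[c]:\sum c_i=0\}$ by the residues of the differential with divisor
$2D+E-\sum r_i$. This map is flat. The field $F=\C(\Lambda)$ is algebraically
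closed in $\C(B)$, unless $\ell=0<e$. In that case its algebraic closure in $\C(B)$
is contained in $F\bigl(\sqrt{c_1\cdots c_m/c_1^m}\,\bigr)$.
\end{lemma}

\begin{proof}
The locus in $B$ where $j$ given residues vanish has codimension $j$. By
Lemma \ref{lem:res}, its strata are submersive over coordinate subspaces of the
corresponding codimension. So the map is equidimensional, and it is flat since
$B$ and $\Lambda$ are smooth.

Let $F'$ be the algebraic closure of $F$ in $\C(B)$. We may assume $m\geq3$. Let
$\Lambda'\subset\Lambda$ be the open set where $c_I=\sum_{i\in I}c_i$ is nonzero
for all nonempty proper $I$. For $c\in\Lambda'$, each curve in $\overline M_{0,m}$
carries a unique logarithmic differential with residues $c$. Its residues at the
nodes are among the $c_I$, so its zeros avoid the nodes and marked points. Let
$B^+\subset\Lambda'\times\overline M_{0,m}$ be the locus where it has $e$ double
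and $\ell$ simple zeros. Lemma \ref{lem:res}, applied to each component of the
curve, shows that $B^+$ is smooth and transversal to the boundary strata. So $B^+$
is irreducible, and $\C(B)$ is purely transcendental over $\C(B^+)$. By normality,
$F'$ embeds in the residue field of every point of the generic fibre of
$B^+\to\Lambda'$.

We produce such points from trees $\tau$ with $m$ labelled legs, $\ell$ trivalent
vertices and $e$ four-valent vertices. A trivalent component has one simple zero.
Consider a four-valent component $v$ with residues $\gamma_1,\ldots,\gamma_4$ at
points $z_1,\ldots,z_4$. It has a double zero at $\infty$ when
$\sum\gamma_iz_i=\sum\gamma_iz_i^2=0$. Modulo translation and scaling, this is a
quadratic equation with discriminant $\Pi_v=\gamma_1\gamma_2\gamma_3\gamma_4$ up to
squares. Its solutions have distinct $z_i$, since a nonzero differential with at
most three simple poles has no double zero. Hence $F'$ embeds in the extension of
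$F$ generated by the $\sqrt{\Pi_v}$, where we dehomogenize by $c_1$.

By Kummer theory, $F'$ is generated by square roots. If $\sqrt\phi\in F'$, then
for every $\tau$ the element $\phi$ equals, up to squares, the product of the
$\Pi_v$ over some set $U$ of four-valent vertices. So $\phi$ has odd order exactly
along the hyperplanes $c_I=0$ given by the edges and legs that leave $U$. Given $I$
with $2\leq|I|\leq m-2$, we can label the tree so that some vertex carries one leg
in $I$ and one leg outside $I$. No edge of that tree gives $c_I$, so $\phi$ has even
order along $c_I=0$. Therefore no internal edge ever leaves $U$. Thus $U$ is empty,
or else $\ell=0$ and $U$ contains all vertices.
\end{proof}

\begin{proposition}\label{prop:special}
Let $h\geq1$. The total space is irreducible. If $k<n$, then the general $Z_k$ is
irreducible.
\end{proposition}

\begin{proof}
If $2k=d$, then $k=n$, $h=1$ and $\rho=0$. The curve is canonical and $Z_n$ is its
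set of odd theta characteristics. The monodromy on this set is known to be
transitive \cite{Ha}. From now on $2k<d$.

Let $\cZ$ be the space of triples $(f,[s],P)$, where $f\in\cM$ maps no component
into a hyperplane and $P$ is a set of $k$ distinct points of $W(s)$. Over a smooth
transversal curve, this is the dense open part of $Z_k$ where $D$ is reduced. A
point of $\cZ$ over some $X_b$ is called \emph{mild} if each point of $P$ is either
a smooth point where $s$ has order two or a node where $s$ has orders $(1,1)$,
except for at most one node with orders $(2,1)$ or $(1,2)$. Here the order on $X'$
is listed first. We shall connect the relevant mild points by moving tangency
points into the nodes.

\smallskip
\noindent\emph{Step 1: $\cZ$ is smooth at mild points.}
The $k$-th fibre power of the universal curve is smooth at tuples of distinct
points. So it suffices to show that the equations $s(p)=\delta s(p)=0$, for
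$p\in P$, have independent differentials. Consider a linear relation among these,
with coefficients $\alpha_p,\beta_p$. First move $p$ in the Zariski tangent space of
$X_b$. At a smooth point this gives $\beta_p=0$. At a node the two differentials
restrict to $s_x\,dx\pm s_y\,dy$. This gives $\alpha_p=\beta_p=0$ for orders
$(1,1)$, and $\beta_p=\pm\alpha_p$ at the exceptional node.

Next vary $b$ and $s$, keeping the nodal points of $P$ at the nodes. There
$\delta s$ vanishes identically, so the relation becomes
$\sum\alpha_p\,\dot s(p)=0$. Varying $r$ changes only the values at the smooth points
on $R$, and by Lemma \ref{lem:res} it changes them arbitrarily. Their $\alpha_p$ thus
vanish. If the exceptional node has orders $(1,2)$, then moving it along $X'$ shows
that its $\alpha_p$ vanishes. The remaining points are double zeros of $s|_{X'}$.
They are independent because $X'$ is transversal, so the relation is trivial.

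\smallskip
\noindent\emph{Step 2: the pieces.}
Fix a set $S$ of $j$ nodes and integers $k_1,k_2\geq0$ with $j+k_1+k_2=k$, such that
$$ \ell_1=d-n-j-2k_1 \quad\text{and}\quad \ell_2=n-j-2k_2 $$
are nonnegative. Note that $\ell_1+\ell_2=d-2k>0$. Consider the variety of triples
$(q,D_1,E_1)$ with $q$ in linearly general position and
$(D_1,E_1)\in Z_{k_1}(V(-q_S))$, taken on $X'$. Let $A$ be a component of it that
dominates the space of $q$'s. The points $q_i$ with $i\notin S$ are free parameters
on $A$. Let $B$ be the variety of triples $(r,D_2,E_2)$ with $D_2\in R^{(k_2)}$ and
$E_2\in R^{(\ell_2)}$. Apart from the free parameters $r_i$, $i\in S$, this is the
variety of Lemma \ref{lem:iso}. We call $A\times_{\Lambda_S}B$ a \emph{piece} of type
$(S;k_1,k_2)$. Its points are the pairs $(b,[s])$ together with decompositions
$$ \operatorname{div}(s|_{X'})=q_S+2D_1+E_1,\qquad
   \operatorname{div}(s|_R)=r_S+2D_2+E_2 . $$
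We take $P$ to consist of $D_1$, $D_2$ and the nodes in $S$. Over a general $b$,
every mild point lies on a piece for which $S$ is the set of nodes in $P$. We record
two facts.

(A1) At a general point of $A$, the divisor $q_S+D_1+E_1$ is reduced and $q_S+D_1$ is
independent. If $k_2>0$ and $\ell_1>0$, then $q_S+D_1+p$ is independent for some
$p\in E_1$. The first sentence follows from Lemma \ref{lem:pointed}. For the second,
we have $k_1<n-j$, so $E_1$ moves by Lemma \ref{lem:Z}(ii). Some tangent vector
$\dot s\in V(-q_S-D_1)$ is therefore nonzero at a point of $E_1$.

(A2) Fix $s$ and independent zeros $q_i\in X'$ of $s$, indexed by a set $S'$. As the
other $q_i$ vary, they are generically in linearly general position, and $[c]$ fills
a dense subset of $\Lambda_{S'}$. To see this, project from the span of $q_{S'}$ and
put $\{s=0\}$ at infinity. We get $n+2-|S'|$ general points $y_i$ on a nondegenerate
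curve in affine space of dimension $n-|S'|$, and $c$ is their affine dependency.
Differentiating gives $\sum\dot c_iy_i=-\sum c_i\dot y_i$. The tangent directions at
the $y_i$ span the whole space, so every $\dot c$ with $\sum\dot c_i=0$ occurs.

\smallskip
\noindent\emph{Step 3: each piece is irreducible.}
By (A2), the map $A\to\Lambda_S$ is dominant. By Lemma \ref{lem:iso}, the piece is
flat over $A$, and its generic fibre is irreducible unless $\ell_2=0<k_2$. In that
case we must check that $\prod_{i\notin S}c_i$, dehomogenized, is not a square in
$\C(A)$. Here $\ell_1>0$. Let one free point $q_i$ pass through the point $p$ of (A1).
Then $c_i$ vanishes to order one and the other factors do not vanish. So the product
is not a square.

The piece dominates both $A$ and $B$, so its general point is mild. Its mild points
therefore form a connected set. The same is true on each irreducible component of its
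fibre over a general $b$. Indeed, such a component has dimension at least $n-k$, so by
\eqref{eq:dim} and Theorem \ref{thm:trans} its general $s$ has exactly $d-k$ zeros.

\smallskip
\noindent\emph{Step 4: linking the pieces.}
Let $j<k$, let $i\notin S$, and put $S'=S\cup\{i\}$. There are two moves:
\begin{enumerate}
\item[(I)] if $k_1>0$ and $\ell_2>0$, impose $q_i\in D_1$ and $r_i\in E_2$;
\item[(II)] if $k_2>0$ and $\ell_1>0$, impose $q_i\in E_1$ and $r_i\in D_2$.
\end{enumerate}
One of them is always available. If $k_1=0$, then $\ell_1=d-n-j>0$. If $k_2=0$, then
$\ell_2=n-j>0$. Otherwise we use $\ell_1+\ell_2>0$. We claim that each available move
yields a mild point that also lies on a piece with node set $S'$. Moreover, if $k<n$,
then every component of the fibre over a general $b$ contains such a point.

Take a general point of $A$. Move $q_i$ to a point of $D_1$ in case (I), and to the
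point $p$ of (A1) in case (II). Keep the other free points general. By (A2), the
resulting $[c]$ is general in $\Lambda_{S'}$. The condition on $r_i$ defines a component
of the preimage of $\Lambda_{S'}$ in $B$, and by flatness this component dominates
$\Lambda_{S'}$. So we can choose a point of it over $[c]$ with no further coincidences.
This gives a mild point, with exceptional node $i$. By (A1), the points $q_{S'}$ and the
other points of $D_1$ are independent. By the implicit function theorem, the data on
$X'$ thus deform with arbitrary motions of $q_{S'}$. Hence our point lies on a piece of
type $(S';k_1-1,k_2)$ or $(S';k_1,k_2-1)$.

Now let $k<n$ and let $b$ be general. By Lemma \ref{lem:Z}(ii), the condition on $q_i$
cuts out a nonempty set of dimension at least $n-j-k_1-1$ in the fibre of $A$. The
condition on $r_i$ cuts out a set of dimension $n-j-k_2-1$ in the fibre of $B$. Both sets
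are finite over $\Lambda_{S'}\cong\PP^{n-j-1}$. So their images meet in dimension at
least $n-k-1\geq0$. The forms $s$ in the intersection have at most $d-k-1$ zeros. By
\eqref{eq:dim}, some have exactly that many, and these give mild points of the required
kind. Such points thus dominate $\cB$. Since the piece is irreducible, the components of
its geometric generic fibre are conjugate. So each of them contains such a point, and
the claim is proved.

Repeated moves lead to a piece with $|S|=k$. There is just one such piece for each $S$,
and its fibre is $\Lambda_S$. Given $S_0$ with $|S_0|=k-1$, a piece of type $(S_0;1,0)$
exists by Lemma \ref{lem:Z}(i), because $d-n\geq k+1$. It has $\ell_2>0$. So move (I)
links it to the piece with node set $S_0\cup\{i\}$, for every $i\notin S_0$. Any two
$k$-sets are joined by such exchanges. We conclude that the mild points of all pieces
form a connected subset of $\cZ$. If $k<n$, then even those over one general $b$ form a
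connected subset.

\smallskip
\noindent\emph{Step 5: conclusion.}
Fix a general $b$, and let $\cZ'$ be a component of $\cZ$ that dominates $\cM$. The
closure of its image in $\cM\times|V|$ has a fibre of dimension at least $n-k$ over $X_b$.
By \eqref{eq:dim}, some $s$ in this fibre has at least $d-k$ zeros. It is a limit of forms
with $k$ double and $d-2k$ simple zeros, so no two of those zeros collide. The double
zeros therefore converge to $k$ distinct points of total multiplicity two. Thus $\cZ'$
contains a mild point of a piece. By Steps 1 and 4 there is only one such $\cZ'$. This
proves that the total space is irreducible.

Let $k<n$. Take a small polydisc $U$ around $X_b$ consisting of transversal curves, and
let $U^*$ be the locus of smooth curves. The same argument applies to the analytic
components of $\cZ$ that dominate $U$, now using only the mild points over $b$. It shows
that the family of the $Z_k$ over $U^*$ is connected. The components of its fibres
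therefore form a connected covering space of $U^*$.

It remains to find a section of this covering. Since $d>2k$, we can write $k=k_1+k_2$ with
$2k_1\leq d-n$ and $2k_2\leq n$. A piece of type $(\emptyset;k_1,k_2)$ exists by
Lemma \ref{lem:Z}(i). Its fibre over $b$ is nonempty by B\'ezout's theorem. At a general
point of that fibre, $P$ consists of $k$ independent double zeros at smooth points of
$X_b$. By the implicit function theorem, this point extends to a section over $U$, provided
$U$ was chosen small enough. So the covering has degree one.
\end{proof}

\section{Extremal Curves and Arbitrary Curves}

We first show that all the hypersurfaces can occur together.

\begin{proposition}\label{prop:real}
If $\rho\geq0$ and $d$ is even, then $\kappa=\mu$ for a nonempty open set of compact curves
in $\cH$.
\end{proposition}

\begin{proof}
It suffices to find a nonempty open set of real maps in $\cM$, from smooth curves, whose
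real locus lies in $\R^n$ and has a supporting hyperplane with at least $\mu$ points of
contact. Such a set is Zariski dense. We restrict to the transversal embeddings in it and
apply Proposition \ref{prop:faces}.

Let $h\leq0$. On a real curve of genus $g$ with real points, take a sum $D$ of $\mu$ general
real points and a sum $E$ of $d/2-\mu$ general conjugate pairs. Since $d-\mu\geq g$, the
divisor $D+E$ is nonspecial and $L=\cO(2D+E)$ is a general line bundle. So $D$ is independent
for $H^0(L)$. It stays independent for a general real $V$ of dimension $n+1$ that contains the
section $s$ with divisor $2D+E$. Choose a real $s_1\in V$ that is nonzero on $D$ and has the
sign of $s$ near $D$. For small $\epsilon>0$, the section $s+\epsilon s_1$ has no real zeros.
We take it as the hyperplane at infinity, and then $s$ is a supporting hyperplane. By the
implicit function theorem, this situation persists under small real deformations.

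Let $h\geq1$, so that $\mu=n$. We construct a real nodal curve in $\cM$ with only $n+2$ real
points. Take $q_1,\ldots,q_{n+2}\in\R^n$ in general position, and let $R$ be the curve
\eqref{eq:rnc} for general complex $r$. Glue it to its conjugate $\bar R$ at the $q_i$. The
union has $h=1$ and $\rho=0$. Attaching a secant line raises $\rho$ by one. Attaching a curve
of degree $e$ as in \eqref{eq:attach} raises $h$ by one and $\rho$ by $e-n$. Recall that
$d=\rho+(h+1)n$ is even.

If $h$ is odd, then $\rho$ is even. We attach $(h-1)/2$ conjugate pairs of rational normal
curves and $\rho/2$ conjugate pairs of secant lines, at general points of $R$ and their
conjugates. If $h$ is even, then $e=n+\rho$ is even. We attach $(h-2)/2$ conjugate pairs of
rational normal curves and one real rational curve of degree $e$ without real points. To
construct the latter, choose $e/2+1$ general conjugate pairs of points on $R\cup\bar R$. They
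are in linearly general position, so they have nonzero lifts that are conjugate in pairs and
sum to zero. Apply \eqref{eq:rnc} to these $e+2$ vectors, with poles in general pairs
$r,-1/\bar r$. The result is a nondegenerate map of degree $e$, and it is real for the
involution $z\mapsto-1/\bar z$.

In both cases the real points of the nodal curve are the $n+2$ nodes $q_i$, with local
equations $x^2+y^2=0$. An open set of real smoothings replaces them by $n+2$ arbitrarily small
ovals. Suppose $q_1,\ldots,q_n$ span a facet of the polytope $\conv(q_1,\ldots,q_{n+2})$,
exposed by $s_0\geq0$. Choose affine functions $s_1,\ldots,s_n$ with $s_l(q_i)=\delta_{li}$
for $i\leq n$. Fix a small $\eta>0$. For $\epsilon\in[-\eta,\eta]^n$, let $m_i(\epsilon)$ be
the minimum of $s_0+\sum\epsilon_ls_l$ on the $i$-th oval. If the ovals are small, then
$|m_i(\epsilon)-\epsilon_i|<\eta$ for $i\leq n$, and $m_{n+1},m_{n+2}$ are positive. By
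Brouwer's theorem, the map $\epsilon\mapsto(\epsilon_i-m_i(\epsilon))_{i\leq n}$ has a fixed
point. It gives a supporting hyperplane that touches $n$ ovals.
\end{proof}

The next bound needs no genericity, and it allows $\rho<0$.

\begin{proposition}\label{prop:bound}
Let $C$ be any compact curve. Put $a=0$ if $X\in\cH$, and $a=h^1(\cO_X(1))$ otherwise. Then
$$ \deg\partial_a\conv(C)\;\leq\sum_{n/2\,\leq\,k\,\leq\,\min(n,\,d/2)}N_k(d+a,g,n). $$
\end{proposition}

\begin{proof}
By \cite[Theorem 1.1]{RS2}, each component of the algebraic boundary is a hypersurface
component of some $Y_k$. Consider the pairs $(D,[s])$ with $s\in V(-2D)$, where $D$ is reduced
and independent of degree $k$. They form a set of dimension at least $n-k$ at each point, which
is quasi-finite over $|V|$. At a general point of a component, the tangent space to its image lies in
$V(-D)/s$. So the dimension is $n-k$, and $Y_k$ is swept out by the planes $\langle D\rangle$.
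A hypersurface component can thus occur only if $n/2\leq k\leq\min(n,d/2)$.

The total degree of these components is at most the number of isolated triples $(D,[s],y)$ with
$y$ on both $\langle D\rangle$ and a general line. Such triples are cut out by $2k+n-1$ equations
in a smooth variety of that dimension. So they persist when the curve, the series and the line
are deformed. If $X\in\cH$, we deform to a general curve and apply Theorem \ref{thm:trans} and
Proposition \ref{prop:degree}. Otherwise we first add $a$ general base points. This does not
affect our triples, and it makes the line bundle nonspecial. The series then deforms to a
general one of degree $d+a$.
\end{proof}

In $3$-space, irreducibility also extends beyond the Brill--Noether range.

\begin{proposition}
Let $X\subset\PP^3$ be any transversal curve of degree $d\geq4$, other than an elliptic quartic.
Its edge surface is irreducible of degree $2(d-3)(d+g-1)$.
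\end{proposition}

\begin{proof}
By Lemma \ref{lem:Z} and Proposition \ref{prop:degree}, we need only show that $Z_2$ is connected.
It maps with connected fibres onto the divisor in $X^{(2)}$ where $V\to\cF$ drops rank. By
\eqref{eq:chern}, this divisor has class $2\theta+2G$ with $G=(d-g-3)x+\theta$. The class $G$ is
that of the divisor of pairs $D$ contained in a member of the pencil $V(-p-p')$. A given $D$ avoids
this divisor for general $p,p'\in X$, so $G$ is nef. The class $\theta$ is nef, with
$\theta^2=g(g-1)$. Thus $2\theta+2G$ is nef and big if $g\geq2$. If $g\leq1$, then $d>g+3$ and it
is ample. By the Hodge index theorem, an effective divisor that is nef and big is connected.
\end{proof}

For $\rho<0$ and $n\geq4$, we do not know whether transversality alone implies irreducibility as in
Theorem \ref{thm:main}(b). Nor do we know whether one can always take $a=0$ in
Proposition \ref{prop:bound}. Smoothness alone does not give irreducibility, even up to cones.
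It was conjectured in \cite[\S2]{RS1} that the edge surface of a smooth irreducible curve has at
most one component that is not a cone. The following curve has three.

\begin{example}
The rational sextic $X=(1:t:t^5:t^6)$ is smooth. It is compact in the real affine chart where the
first and last coordinates sum to $1$. For $t\neq0,\infty$, the tangent lines at $t$ and $\lambda t$
meet when
$$ \lambda^{10}-25\lambda^6+48\lambda^5-25\lambda^4+1
 =(\lambda-1)^4(\lambda^2+3\lambda+1)(\lambda^4+\lambda^3+6\lambda^2+\lambda+1) $$
vanishes. The last two factors have six distinct roots, forming three pairs
$\{\lambda,\lambda^{-1}\}$. Each pair gives an irreducible component of the edge surface. These
components are developable and not planar, so each has a unique ruling. They are distinct, because a
line through three points of $X$ lies on the quadric containing $X$, and this forces $\lambda^5=1$.
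Each component is invariant under the torus action $t\mapsto ut$. If it were a cone, its vertex would
be a coordinate point. But projection from a coordinate point is injective for $t\neq0,\infty$, so no
component among these three is a cone. \qed
\end{example}

\end{document}
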